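\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide}

\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Lebesgue constant for Leja points in the disk]{A short proof of the sharp bound on the Lebesgue constant for Leja points in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ouna\"{\i}es proved the conjecture of Calvi and Phung that the Lebesgue constant of $k$ Leja points in the unit disk is at most $k$. We give a short, self-contained proof of her theorem, by passing from the nodes to their complement in a group of roots of unity.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

A sequence $(e_k)_{k\ge 0}$ in an infinite compact set $K\subset\C$ is called a Leja sequence \cite{Le} when each new point maximizes the product of its distances to the earlier ones:
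\begin{equation}\label{Leja}
\prod_{j=0}^{k-1}|e_k-e_j|=\max_{z\in K}\prod_{j=0}^{k-1}|z-e_j|,\qquad k\ge 1.
\end{equation}
We call $E_k=\{e_0,\dots,e_{k-1}\}$ a $k$-Leja section. A continuous function $f$ on $K$ has exactly one interpolating polynomial of degree less than $k$ at these nodes, namely
\[
L_{E_k}(f)=\sum_{j=0}^{k-1}f(e_j)\,l_j,\qquad l_j(z)=\prod_{0\le i<k,\ i\ne j}\frac{z-e_i}{e_j-e_i}.
\]
The largest factor by which interpolation can amplify an error in the data is the Lebesgue constant
\[
\Lambda_{E_k}=\sup_{\|f\|_K\le 1}\|L_{E_k}(f)\|_K=\max_{z\in K}\sum_{j=0}^{k-1}|l_j(z)|,
\]
where $\|\cdot\|_K$ is the uniform norm on $K$.

\medskip

From now on, $K$ is the closed unit disk $\mathcal U$ and, as usual, Leja sequences start at a point $e_0$ of the unit circle. We write the binary expansion of an integer $k\ge 1$ as
\begin{equation}\label{exp}
k=2^{p_0}+\cdots+2^{p_s},\qquad 0\le p_0<\cdots<p_s,
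\end{equation}
so that $2^{p_0}$ is the largest power of $2$ dividing $k$. The basic example of a Leja sequence, identified by Bia{\l}as-Cie\.z and Calvi \cite{Bi-Ca}, is the van der Corput sequence on the circle:
\begin{equation}\label{Def}
\xi_0=1,\qquad \xi_k=\exp\bigl(i\pi(2^{-p_0}+\cdots+2^{-p_s})\bigr).
\end{equation}

\medskip

The study of $\Lambda_{E_k}$ in this setting began with Calvi and Phung \cite{Ca-Ph}. They obtained the estimate $O(k\ln k)$, found that $\Lambda_{E_k}=k$ when $k=2^n-1$, and conjectured that $\Lambda_{E_k}\le k$ for every $k$. Chkifa \cite{Ch1} reached $2k$, and Irigoyen \cite{Iri} bounded the polynomials $l_j$ on $\mathcal U$ by an absolute constant. In \cite{Ch2}, Chkifa worked with the quadratic Lebesgue constant
\[
\Lambda_{E_k,2}=\max_{z\in\mathcal U}\Bigl(\sum_{j=0}^{k-1}|l_j(z)|^2\Bigr)^{1/2}
\]
and deduced from the Cauchy--Schwarz inequality that $\Lambda_{E_k}\le 3\sqrt{k(2^{s+1}-1)}$.

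The conjecture was settled by Ouna\"{\i}es \cite{Ou}, in the stronger form of Theorem \ref{theorem} below. By computing with the $l_j$, she bounds the quadratic constant for $2m+1$ nodes in terms of those for $m$ and $m+1$ nodes. She then controls the resulting recurrence by an identity proved by induction on the number of terms in \eqref{exp}. For recent results on other compact sets, see \cite{Po}.

\medskip

We keep from \cite{Ch2,Ou} the idea of using sums of squares, but apply it to the coefficients of the interpolant. The relevant constant can then be found exactly, with no estimate of the $l_j$. For a set $X$ of $k\ge1$ points of the unit circle, let
\[
V_X=(x^m)_{x\in X,\ 0\le m<k}
\]
be its Vandermonde matrix, and let $\mu(X)$ be the smallest eigenvalue of $V_X^*V_X$. Since $V_X$ sends the coefficients of a polynomial $q(z)=\sum_{m=0}^{k-1}c_mz^m$ to its values on $X$, we have
\begin{equation}\label{mu}
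\mu(X)\sum_{m=0}^{k-1}|c_m|^2\le\sum_{x\in X}|q(x)|^2.
\end{equation}

\begin{proposition}\label{main}
Let $k\ge1$ be written as in \eqref{exp}. Every $k$-Leja section $E_k$ of the unit disk lies on the unit circle and satisfies
\[
\mu(E_k)=2^{p_0}.
\]
\end{proposition}

\begin{remark}
This value is not new. The singular values of the Vandermonde matrices with nodes \eqref{Def} were determined in 1990 by C\'ordova, Gautschi and Ruscheweyh \cite{CGR}, in a study of condition numbers. Our contribution is to observe that the smallest one gives the theorem of \cite{Ou} at once, and to supply a short complete argument. No result of \cite{CGR} is assumed. We have not compared our proof of the proposition with theirs, and claim no priority for it.
\end{remark}

\begin{theorem}[Ouna\"{\i}es \cite{Ou}]\label{theorem}
Let $k\ge1$ be written as in \eqref{exp}. Every $k$-Leja section $E_k$ of the unit disk satisfies
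\[
\Lambda_{E_k}\le 2^{-p_0/2}\,k.
\]
\end{theorem}

\begin{proof}
Let $\|f\|_{\mathcal U}\le1$ and write $L_{E_k}(f)(z)=\sum_{m=0}^{k-1}c_mz^m$. For $|z|\le1$, the Cauchy--Schwarz inequality, followed by \eqref{mu} and Proposition \ref{main}, gives
\begin{equation}\label{chain}
|L_{E_k}(f)(z)|^2\le k\sum_{m=0}^{k-1}|c_m|^2\le 2^{-p_0}k\sum_{j=0}^{k-1}|f(e_j)|^2\le 2^{-p_0}k^2.
\end{equation}
It remains to take square roots.
\end{proof}

\begin{remark}
The first two inequalities in \eqref{chain} hold for arbitrary data. Choosing $f(e_j)=\overline{l_j(z)}$, we also recover $\Lambda_{E_k,2}\le\sqrt{2^{-p_0}k}$, which is \cite[Proposition 1]{Ou}. We do not recover the further digit-dependent correction noted in \cite[Remark 3]{Ou}.
\end{remark}

\section{Proof of Proposition \ref{main}}

The number $\mu(X)$ does not depend on the order of the rows of $V_X$. It is also unchanged by a rotation of $X$, which multiplies the columns of $V_X$ by numbers of modulus one, and by complex conjugation of $X$, which conjugates $V_X$. The proof rests on one more symmetry. It is an instance of a standard fact on the blocks of a unitary matrix, familiar from the CS decomposition \cite{Pa-We}; see also \cite{Ba} for Fourier matrices.

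\begin{lemma}\label{complement}
If two nonempty sets $X$ and $Y$ partition the $N$-th roots of unity, then
\[
\mu(X)=\mu(Y).
\]
\end{lemma}

\begin{proof}
Let $X$ have $k$ points. Listing them first, we write the Fourier matrix $F=V_{X\cup Y}$ as
\[
F=\begin{pmatrix}V_X&B\\ C&D\end{pmatrix},\qquad D=\operatorname{diag}(y^k)_{y\in Y}\,V_Y.
\]
From $F^*F=FF^*=NI$ we read off
\[
V_X^*V_X=NI-C^*C,\qquad DD^*=NI-CC^*.
\]
Both matrices therefore have smallest eigenvalue $N-\|C\|^2$, where $\|C\|$ is the Euclidean operator norm. As $D$ is square, $DD^*$ has the same eigenvalues as $D^*D=V_Y^*V_Y$.
\end{proof}

Put $X_k=\{\xi_0,\dots,\xi_{k-1}\}$. The next lemma is the known description of Leja sections (\cite{Bi-Ca} and \cite[Lemma 2.4]{Ch1}), which \cite{Ou} also takes as its starting point. Its proof is included only for completeness.

\begin{lemma}\label{structure}
The set $X_{2^n}$ consists of the $2^n$-th roots of unity, and every $k$-Leja section of the unit disk is a rotation of $X_k$.
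\end{lemma}

\begin{proof}
Let $w_k(z)=\prod_{j<k}(z-\xi_j)$, with $w_0=1$. By \eqref{Def}, $\xi_{2m+1}=-\xi_{2m}$ and $\xi_{2m}^2=\xi_m$. Hence $w_{2m}(z)=w_m(z^2)$ and $w_{2m+1}(z)=(z+\xi_{2m+1})\,w_m(z^2)$, and by induction
\[
w_k(z)=\prod_{j=0}^{s}\bigl(z^{2^{p_j}}+\xi_k^{2^{p_j}}\bigr).
\]
In particular $w_{2^n}(z)=z^{2^n}-1$. The formula also shows that $|w_k|\le2^{s+1}$ on $\mathcal U$, with equality exactly at the points $\zeta\xi_k$ with $\zeta^{2^{p_0}}=1$. For such $\zeta$ we have $w_k(\zeta z)=w_k(z)$, so $\zeta X_k=X_k$. Thus, if $E_k=\rho X_k$ with $|\rho|=1$, then \eqref{Leja} forces $e_k=\rho\zeta\xi_k$ for one of these $\zeta$, and $E_{k+1}=\rho\zeta X_{k+1}$. Since $E_1=e_0X_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{structure}, it suffices to show that $\mu(X_k)=2^{p_0}$. We use induction on $k$. If $k$ is a power of $2$, then $V_{X_k}$ is a Fourier matrix, so $V_{X_k}^*V_{X_k}=kI$ and $\mu(X_k)=k=2^{p_0}$.

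Otherwise, let $N$ be the power of $2$ with $k<N<2k$. For $0\le j<N$, the integers $j$ and $N-1-j$ have complementary binary digits, so $\xi_j\,\xi_{N-1-j}=\xi_{N-1}$ by \eqref{Def}. Letting $j$ run from $0$ to $N-k-1$, we obtain
\[
X_N\setminus X_k=\xi_{N-1}\,\overline{X_{N-k}},
\]
where the bar denotes complex conjugation. Lemma \ref{complement} now gives
\[
\mu(X_k)=\mu(X_N\setminus X_k)=\mu(X_{N-k}).
\]
Here $1\le N-k<k$. Since $2^{p_0+1}$ divides $N$, the largest power of $2$ dividing $N-k$ is again $2^{p_0}$. By the induction hypothesis, $\mu(X_k)=2^{p_0}$.
\end{proof}

\end{document}
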